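\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inv}{Inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Witten-Kontsevich Tau-Functions of Type ADE]
{Explicit Formula for the Witten-Kontsevich Tau-Functions of Type ADE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one explicit formula for the total descendant potentials of all simple singularities,
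including $E_6$, $E_7$ and $E_8$, in the Grassmannian, bosonic and fermionic pictures.
\end{abstract}

\maketitle

\section{Introduction}

Every simply-laced simple Lie algebra $\fg$ has an analogue $Z_\fg$ of the Witten-Kontsevich tau-function.
It is the total descendant potential of the corresponding simple singularity,
and it generates the Fan-Jarvis-Ruan-Witten (FJRW) invariants.
For $\fg=\mathfrak{sl}_2$, Zhou \cite{Zhou} wrote it as a Bogoliubov transform of the fermionic vacuum with explicit coefficients,
so that each of its Schur coefficients is a determinant of finite sums.
He proposed to extend this to types A, D and E.
To our knowledge no such formula has been found in type E.
In this paper we obtain one for all types at once.

The known results can be sorted by the three pictures of the Kyoto school.
In type A, the point of the Grassmannian is given by Airy integrals \cite{KS}, and this leads to Schur expansions \cite{IZ, DLM}.
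Balogh and Yang \cite{BY} identified Zhou's coefficients with the affine coordinates of this point.
For $\mathfrak{sl}_2$ there is also a bosonic formula in Schur $Q$-functions \cite{MM, LY}.
In type D, neutral fermions lead to a point of an isotropic Grassmannian \cite{CM} and to a matrix integral \cite{AM}.
For general $\fg$, Cafasso and Wu \cite{CW} showed that $Z_\fg$ comes from a loop $\gamma$ which can be computed recursively.
Cafasso, du Crest de Villeneuve and Yang \cite{CDY} expanded a power of any tau-function in generalized Schur polynomials, with the loop as input.
The formulas of \cite{BDY} for the correlators take as input the solutions of a related differential equation.
Closed forms for the one-point invariants were found in \cite{DYZ} for A, D and $E_6$.

We determine the loop and the coefficients.
Let $h$ be the Coxeter number, let $\rho$ be the half sum of the positive roots, and put
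\begin{equation} \label{eqn:omega}
q=h+1, \qquad \kappa=-\frac{1}{2hq}, \qquad
\omega_{N,j}=\binom{\kappa}{j}\binom{N-\kappa}{N-j}.
\end{equation}
The time $t_m$ has degree $m$, and $f^{(k)}$ denotes the part of degree $kq$ of a series $f(\bt)$.
Let $\bt^\circ$ be the point where $t_q=-1/q$ and the other times vanish.
Let $\sigma_j(\bt)$ be the extremal vector of the basic representation obtained by translating the vacuum by $2qj\rho$,
with the sign that makes $\sigma_j(\bt^\circ)$ positive.
For $\mathfrak{sl}_2$ it is, up to sign, the Schur function of the staircase $(6j,6j-1,\dots,1)$.
Our formula in the bosonic picture is
\begin{equation} \label{eqn:IntroBos}
Z_\fg^{(k)}=\sum_{j=0}^{2k}\omega_{2k,j}\, C_j\, \sigma_j(\bt+\bt^\circ)^{(k)},
\end{equation}
where $C_j$ is the following product over the positive roots:
\begin{equation} \label{eqn:Cj}
C_j=\prod_{\alpha>0}\ \prod_{a=1}^{2j\hgt\alpha}
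\Bigl(q\bigl((1+2hj)\hgt\alpha-ha\bigr)\Bigr)^{aq-\hgt\alpha}.
\end{equation}

For the fermionic picture, choose an irreducible representation of Dynkin index $\ell>0$.
The smallest ones have $\ell=1,2,6,12,60$ in types $A,D,E_6,E_7,E_8$.
The generalized skew Schur polynomials $s_{I/J}(\bt)$ are finite minors of the matrix $\exp\sum t_m\Lambda_m$ of the flows (see \S\ref{sec:Fermion}).
The power $\sigma_j^\ell$ is proportional to one of them, denoted by $s_{I_j}$.
We show that $Z_\fg^\ell$ is the image of a Bogoliubov transform $e^A\vac$, and that
\begin{equation} \label{eqn:IntroFer}
Z_\fg^\ell=\sum_{k\geq0}\sum_{|I|=kq}A_I\, s_I(\bt), \qquad
A_I=\sum_{j=0}^{2k}\omega_{2k,j}\,\frac{s_{I_j/I}(\bt^\circ)}{s_{I_j}(\bt^\circ)}.
\end{equation}
The coefficients of the operator $A$ are the $A_I$ indexed by hooks.
Thus Zhou's determinant of single sums is replaced by a single sum of ratios of determinants.
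Each entry of these determinants is $(-1/q)^r/r!$ times an entry of the $r$-th power of a fixed integer matrix.
There is a parallel formula for $\gamma$.
It shows, for example, that for $E_8$ only the primes $2,3,5,31$ can occur in the denominators of the $A_I$.
Apart from the evaluation \eqref{eqn:Cj}, the formulas hold for every $q>h$ prime to $h$.
They then solve the higher string equations, which in type A are those of the $(h,q-h)$ minimal models.

These formulas say that $Z_\fg$ is the value at $j=\kappa$ of the sequence of polynomials
$\sigma_j(\bt+\bt^\circ)/\sigma_j(\bt^\circ)$.
Two results on $\mathfrak{sl}_2$ are the closest to this idea.
Kaneko and Ochiai \cite{KO} computed the constant terms of the Yablonskii-Vorob'ev polynomials,
and proved that their normalized coefficients are polynomial in the index on each class modulo $3$.
Alexandrov \cite{Al} showed that the generalized Br\'ezin-Gross-Witten tau-function
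is a shifted staircase Schur function when its parameter is a half-integer.

Our result has two limitations.
The size of the determinants grows with $k$,
and we do not reduce the hook coefficients in type E to hypergeometric sums of bounded depth.
Also, in type E the fermionic statement concerns $Z_\fg^\ell$, as in \cite{CDY},
while the other two pictures give $Z_\fg$ itself.

Section 2 collects what we need on affine Lie algebras and fermions, and Section 3 recalls the equations satisfied by $Z_\fg$.
The main theorem is stated in Section 4.
In Section 5 we construct a series for which the formulas hold, and in Section 6 we identify it with $Z_\fg$.

\section{Preliminaries on the Basic Representation and Fermions}

The material in this section is standard; see \cite[Chapters 6, 10, 12, 14]{Kac}.

\subsection{Loop algebras and affine roots}
Let $\fg$ have rank $n$, Cartan subalgebra $\fh$, simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$ and root lattice $Q$.
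Normalize the invariant form by $(\alpha|\alpha)=2$ and identify $\fh$ with $\fh^*$.
Then $(\rho|\alpha)=\hgt\alpha$, and $0<|\hgt\alpha|<h$ for each root $\alpha$.
Fix a Chevalley basis with $[E_\alpha,E_{-\alpha}]=\alpha$.
Let $L\fg=\fg[\lambda,\lambda^{-1}]$, and let $\hat\fg=L\fg\oplus\bC K$ be its central extension by the cocycle
$\res(\pd_\lambda X|Y)\,d\lambda$.

For a real root $\beta=\alpha+m\delta$ put $\bar\beta=\alpha$ and $E_\beta=\lambda^mE_\alpha$.
We regard $\beta$ as an affine function of $y\in\fh$:
$$\beta(y)=(\alpha|y)+mh.$$
The operator $d_y=h\lambda\pd_\lambda+y$ then satisfies $[d_y,E_\beta]=\beta(y)E_\beta$.
The eigenspaces $L\fg_m$ of $\ad d_\rho$ form the principal grading.
The reflections $r_\beta(y)=y-\beta(y)\bar\beta$ generate the affine Weyl group $W$, whose translations are those by $hQ$.
No real root vanishes at $\rho$, so $\rho$ has trivial stabilizer in $W$.

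We lift $r_\beta$ to $e^{E_\beta}e^{-E_{-\beta}}e^{E_\beta}$, and write $\dot w$ for a product of such lifts representing $w\in W$.
Conjugation by $\dot w$ takes $E_\beta$ to $\pm E_{\beta\circ w^{-1}}$.
If $w$ is the translation by $-h\nu$, then as a loop $\dot w$ is $\lambda^\nu$ times a constant element of the torus.

\subsection{The principal Heisenberg algebra} \label{sec:Heis}
Let $\Lambda_1=\sum_{i=1}^nE_{\alpha_i}+\lambda E_{-\theta}$.
Its centralizer $\fs\subset L\fg$ is abelian and graded, $\fs_0=0$, and $L\fg=\fs\oplus\fs^\perp$.
There is a basis $\Lambda_m\in\fs_m$, indexed by the exponents of $\fg$ shifted by $h\bZ$, such that
$$\Lambda_{m+h}=\lambda\Lambda_m, \qquad [\Lambda_m,\Lambda_{m'}]=m\,\delta_{m+m',0}K \quad\text{in } \hat\fg .$$
In type $D_n$ with $n$ even, the indices $m\equiv h/2 \pmod h$ occur twice and carry a label, which we suppress.

If $q$ is prime to $h$, then $\fs_q=\bC\Lambda_q$ and $\Lambda_q|_{\lambda=1}$ is regular semisimple.
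Indeed, $\fs|_{\lambda=1}$ is a Cartan subalgebra graded by the eigenspaces of a Coxeter element \cite{Kos},
and the eigenspaces for the primitive $h$-th roots of unity are Galois conjugate.
Therefore $\ad\Lambda_q$ has kernel $\fs$ and maps $\fs^\perp_m$ bijectively onto $\fs^\perp_{m+q}$.

\subsection{Bosonic Fock space}
The basic representation is $V=\bC[t_m: m>0]$, with
$$K=1,\qquad \Lambda_m=\frac{\pd}{\pd t_m},\qquad \Lambda_{-m}=mt_m \qquad(m>0).$$
Its highest weight vector $1$ is killed by $\fg[\lambda]$.
The map $X\mapsto X\cdot1$ is injective on $\lambda^{-1}\fg[\lambda^{-1}]$,
because $(x'\lambda^i)(x\lambda^{-i})\cdot 1=i(x'|x)$ for $i>0$.
By the Sugawara construction, the derivations $\lambda\pd_\lambda$ and $\pd_\lambda$
are implemented by operators $D$ and $T$ on $V$ which kill $1$.
The operator $D$ is diagonalizable with kernel $\bC\cdot1$.
The operator $d_\rho=hD+\rho$ acts by $-m$ on the space $V_m$ of polynomials of degree $m$.
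The extremal vectors $\dot w\cdot1$ are homogeneous polynomials, determined by $w$ up to sign.

\subsection{Fermionic Fock space} \label{sec:Fermion}
Let $M$ be a nontrivial finite-dimensional irreducible $\fg$-module, with $\Tr_M(xx')=\ell\,(x|x')$.
Choose a basis of vectors $\epsilon_a$, of weights $\mu_a$, whose $\bZ$-span is stable under all $E_\alpha^r/r!$.
Give the basis vector $\epsilon_a\lambda^i$ of $M[\lambda,\lambda^{-1}]$ the degree $hi+(\rho|\mu_a)$,
and put $I_0=\{\epsilon_a\lambda^i: i\geq0\}$.

A set $I$ of basis vectors is \emph{admissible} if it arises from $I_0$ by replacing finitely many elements with equally many others.
Let $|I|$ be the total degree removed minus the total degree added.
We fix an order on each $I$, the same for all $I$ outside a finite part.
The semi-infinite wedges $|I\rangle$ form a basis of a space $\cF$ with vacuum $\vac=|I_0\rangle$.
Let $\psi_u$ and $\psi_u^*$ be wedging and contraction with a basis vector $u$.
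For $u\notin I_0$ and $v\in I_0$, the \emph{hook} $(u|v)$ is obtained by putting $u$ in the place of $v$.
Its wedge is $\psi_u\psi_v^*\vac$.

The space $\cF$ is an integrable $\hat\fg$-module of level $\ell$, and $\fg[\lambda]$ kills $\vac$. Put
$$\xi(\bt)=\sum_{m>0}t_m\Lambda_m,\qquad
s_{I/J}(\bt)=\langle J|e^{\xi(\bt)}|I\rangle,\qquad s_I=s_{I/I_0}.$$
Thus $s_{I/J}$ is the minor, with rows $J$ and columns $I$, of the matrix of $e^{\xi(\bt)}$ on the basis $\epsilon_a\lambda^i$.
It is a finite determinant.
Indeed, $e^{\xi}$ is unitriangular on $\lambda^{N}M[[\lambda]]$, so for large $N$ the rows and columns with $i\geq N$ can be deleted.
The $s_I$ are the generalized Schur polynomials of \cite{CDY}.
For $\fg=\mathfrak{sl}_h$ and $M=\bC^h$ they are, up to sign, the usual Schur functions with $t_h=t_{2h}=\dots=0$.

\subsection{The boson-fermion correspondence} \label{sec:BF}
The vectors $\vac\in\cF$ and $1^{\otimes\ell}\in V^{\otimes\ell}$ generate integrable highest weight modules with the same highest weight.
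Such modules are irreducible, so we may identify them.
Let $g$ be a product of exponentials of real root vectors, or the exponential of a series of elements of negative degree.
Taking the vacuum component of $e^{\xi(\bt)}g\vac$ gives
\begin{equation} \label{eqn:BF}
\langle0|e^{\xi(\bt)}g\vac=(g\cdot1)(\bt)^\ell .
\end{equation}

\section{Bosonic Representation of the Tau-Functions of Simple Singularities}

\subsection{Hirota equation and string equations}
Let $x_a$ and $x^a$ be dual bases of $\fg$, homogeneous for the principal grading. The operator
$$\Omega=K\otimes D+D\otimes K+\sum_{a}\sum_{i\in\bZ}x_a\lambda^i\otimes x^a\lambda^{-i}$$
on $V\otimes V$ commutes with $\hat\fg$, preserves the total degree and kills $1\otimes1$.
By a \emph{tau-function} we mean a series $Z\in\bC[[\bt]]$ with $Z(0)=1$ and $\Omega(Z\otimes Z)=0$.
This equation is the principal Kac-Wakimoto hierarchy \cite{KW}.

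Let $q>h$ be prime to $h$. The \emph{$q$-th string equation} is
\begin{equation} \label{eqn:String}
\frac{\pd Z}{\pd t_{q-h}}=\cL Z,
\end{equation}
where
$$\cL=\sum_{m>0}(m+h)t_{m+h}\frac{\pd}{\pd t_m}+\frac12\sum_{0<m<h}m(h-m)t_mt_{h-m}.$$
We call $Z$ \emph{$q$-symmetric} if all its monomials have degree divisible by $q$.

\subsection{The generalized Witten conjecture}
Let $m_1=1,m_2,\dots,m_n$ be the exponents of $\fg$.
We write the total descendant potential $Z_\fg$ in the times $t_m$, which are related to the descendant variables $t^{a,k}$ by
$$t^{a,k}=m_a(m_a+h)\cdots(m_a+kh)\,t_{m_a+kh}.$$
The following known theorem is the only input from geometry that we use.

\begin{thm} \label{thm:Witten}
For a suitable homogeneous basis of the state space and a suitable nonzero value of the genus parameter,
$Z_\fg$ is an $(h+1)$-symmetric tau-function satisfying \eqref{eqn:String} with $q=h+1$.
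\end{thm}

The Hirota equation is due to Givental and Milanov \cite{GM} and to Frenkel, Givental and Milanov \cite{FGM}.
For the identification with the $r$-spin and FJRW partition functions see \cite{FSZ, FJR, FFJMR}.
Equation \eqref{eqn:String} with $q=h+1$ is the usual string equation.
The symmetry is the dimension constraint: a correlator of genus $g$ with $r$ points contributes in degree $(h+1)(2g-2+r)$.
In particular, nothing is lost by fixing the genus parameter.
For $\mathfrak{sl}_2$ the variables $T_m$ of \cite{Zhou} are given by $t_m=(\sqrt{-2}/2)^mT_m$.

\section{Main Theorem}

From now on $q>h$ is any integer prime to $h$.
We define $\kappa$, $\omega_{N,j}$, $\bt^\circ$ and $f^{(k)}$ as in the Introduction, with this $q$. Let
$$G_q=\exp\prod_{k\geq1}L\fg_{-kq}.$$
This is a group inside the completed enveloping algebra of $\bigoplus_{m<0}L\fg_m$, and it acts on the completions of $V$ and $\cF$.
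For $g\in G_q$ let $g^{(k)}$ be its component of degree $-kq$.

\subsection{Roots of degree divisible by $q$}
Let $R_q$ be the set of real roots $\beta$ with $\beta(\rho)\in q\bZ$ (compare \cite{Som}).
Choose $h'$ with $hh'\equiv-1\pmod q$. Then $R_q$ consists of the functions
$$y\mapsto(\alpha|y+hh'\rho)+hqk,\qquad \alpha \text{ a root of }\fg,\quad k\in\bZ .$$
So it is a translated and dilated copy of the affine root system.
The walls of its alcove containing $\rho$ give simple roots $\beta_0,\dots,\beta_n$. They satisfy
\begin{equation} \label{eqn:Marks}
\sum_i a_i\beta_i=hq,\qquad \sum_i a_i=h,
\end{equation}
where the $a_i>0$ are the marks of the affine Dynkin diagram.
Each $\beta_i(\rho)$ is a positive multiple of $q$, so \eqref{eqn:Marks} forces $\beta_i(\rho)=q$.
Hence the $\beta_i$ are exactly the roots of degree $q$, and
$$\Lambda_q=X_0+\dots+X_n,\qquad X_i\in\bC E_{\beta_i}.$$
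No $X_i$ is zero. Otherwise the remaining $\bar\beta_k$ would lie in an open half-space, and $\Lambda_q|_{\lambda=1}$ would be nilpotent.
Define $Y_i\in\bC E_{-\beta_i}$ by $(X_i|Y_i)=1$. In $L\fg$ we then have
\begin{equation} \label{eqn:Chev}
[X_k,Y_i]=\delta_{ik}\bar\beta_i .
\end{equation}
For $q=h+1$ we have $\Lambda_q=\lambda\Lambda_1$, so
$$Y_0=\lambda^{-2}E_\theta,\qquad Y_i=\lambda^{-1}E_{-\alpha_i}\quad(1\leq i\leq n).$$

\subsection{A finite product}
Let $b\equiv1\pmod{hq}$ be an integer, and write $r_i=r_{\beta_i}$.
Start from $y_0=b\rho$. As long as possible, let $i_p$ be the least index with $\beta_{i_p}(y_{p-1})<0$, and put
$$c_p=\beta_{i_p}(y_{p-1}),\qquad y_p=r_{i_p}y_{p-1},\qquad w_p=r_{i_p}\cdots r_{i_1}.$$
In terms of the integers $\beta_i(y_p)$, this is the numbers game of Mozes \cite{Moz} on the affine Dynkin diagram.
For real $y$ let $\Inv(y)=\{\beta\in R_q:\beta(\rho)>0>\beta(y)\}$, a finite set.

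\begin{lem} \label{lem:Game}
The process stops after $L=\#\Inv(b\rho)$ steps, at $y_L=\rho$.
The roots $\beta^{(p)}=\beta_{i_p}\circ w_{p-1}$ enumerate $\Inv(b\rho)$, and $c_p=\beta^{(p)}(b\rho)$.
\end{lem}

\begin{proof}
The reflection $r_i$ permutes the positive roots of $R_q$ other than $\beta_i$.
So if $\beta_i(y)<0$, the map $\beta\mapsto\beta\circ r_i$ is a bijection from $\Inv(r_iy)$ to $\Inv(y)\setminus\{\beta_i\}$.
This proves everything except $y_L=\rho$.
For $\beta\in R_q$, the number $\beta(b\rho)$ is divisible by $q$.
It is nonzero, being congruent to $\hgt\bar\beta$ modulo $h$.
Hence the $\beta_i(y_L)$ are positive multiples of $q$. By \eqref{eqn:Marks} they all equal $q$.
\end{proof}

Define
\begin{equation} \label{eqn:P}
P_b=e^{c_LY_{i_L}}\cdots e^{c_2Y_{i_2}}e^{c_1Y_{i_1}}\in G_q .
\end{equation}
We mainly use the values $b_j=1+2hqj$ with $j\geq0$.
Since $2\rho\in Q$, the translation by $-2hqj\rho$ lies in $W$.
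It takes $b_j\rho$ to $\rho$, so it equals $w_L$. For $b=b_j$ put
$$\sigma_j=\dot w_L\cdot1,\qquad I_j=\{\epsilon_a\lambda^i:\ i\geq2qj(\rho|\mu_a)\}.$$
The set $I_j$ is a basis of $\dot w_LM[\lambda]$, so $\dot w_L\vac$ is a nonzero multiple of $|I_j\rangle$.
By \eqref{eqn:BF}, $\sigma_j^\ell$ is a nonzero multiple of the determinant $s_{I_j}$.
For the role of the elements $w_L$ in the theory of simultaneous core partitions see \cite{TW}.

\subsection{The formula in the three pictures}

\begin{thm} \label{thm:Main}
Let $\fg$ be of type A, D or E, and let $q>h$ be prime to $h$.
There is exactly one $q$-symmetric tau-function $Z$ satisfying \eqref{eqn:String}, and for $q=h+1$ it is $Z_\fg$.
It is given by each of the following formulas.

{\rm(a)} $Z=\gamma\cdot1$, where $\gamma\in G_q$ has the components
$$\gamma^{(k)}=\sum_{j=0}^{2k}\omega_{2k,j}\,P_{b_j}^{(k)}.$$

{\rm(b)} One has $\sigma_j(\bt^\circ)\neq0$, and
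\begin{align*}
Z^{(k)}&=\sum_{j=0}^{2k}\omega_{2k,j}\biggl(\frac{\sigma_j(\bt+\bt^\circ)}{\sigma_j(\bt^\circ)}\biggr)^{(k)},\\
(\log Z)^{(k)}&=\frac1\ell\sum_{j=0}^{k+1}\omega_{k+1,j}\biggl(\log\frac{s_{I_j}(\bt+\bt^\circ)}{s_{I_j}(\bt^\circ)}\biggr)^{(k)}.
\end{align*}
If $q=h+1$, then $\sigma_j(\bt^\circ)=\pm1/C_j$ with $C_j$ as in \eqref{eqn:Cj}.

{\rm(c)} For $|I|=kq\geq0$ define $A_I$ by \eqref{eqn:IntroFer}, and put $A_I=0$ for all other $I$. Then
$$Z^\ell=\langle0|e^{\xi(\bt)}e^A\vac=\sum_IA_I\,s_I(\bt),\qquad
A=\sum_{u\notin I_0,\ v\in I_0}A_{(u|v)}\psi_u\psi_v^* .$$
\end{thm}

For $q=h+1$, the second formula in (b) gives all FJRW invariants of genus $g$ with $r$ points and $2g-2+r=k$.
The partition functions of types B, C, F and G are restrictions of those of type ADE \cite{LRZ}, so they are covered too.

\begin{cor}
For $q=h+1$, all the $A_I$ lie in $\bZ[\frac1{h(h+1)}]$.
\end{cor}

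\begin{proof}
Since $h(h+1)$ is even, $\kappa$ is a $p$-adic integer for every prime $p\nmid h(h+1)$, and hence so is $\omega_{N,j}$.
The $c_p$ are integers and the $Y_i$ are Chevalley root vectors, so $P_{b_j}$ acts on $M[\lambda,\lambda^{-1}]$ by an integer matrix.
Its minors $\langle I|P_{b_j}\vac$ are the ratios in \eqref{eqn:IntroFer}, by \eqref{eqn:Plucker} below.
\end{proof}

\subsection{Examples}
The proof will show that (a) and (b) are Lagrange interpolation at $b=0$.
Any other integers $b\equiv1\pmod{hq}$ can serve as nodes, with $\dot w_L\cdot1$ in place of $\sigma_j$.

Take $\fg=\mathfrak{sl}_2$, $q=3$ and $k=1$, with the nodes $b=-5,1,7$.
The extremal vectors are $\pm s_{(2,1)}$, $1$ and $\pm s_{(3,2,1)}$.
After the shift and the normalization they become
$$1+t_1^3-3t_3,\qquad 1,\qquad 1-t_1^3-6t_3+\cdots .$$
The Lagrange weights of $-5$ and $7$ are $\frac7{72}$ and $-\frac5{72}$. Therefore
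$$Z^{(1)}=\frac{t_1^3}{6}+\frac{t_3}{8}=\frac1{24}\bigl(5s_{(3)}+7s_{(2,1)}+5s_{(1^3)}\bigr),$$
which agrees with \cite{Zhou}.
Now let $b=1+6m$, and set $t_1=-x$ and the other times to zero.
The coefficients of $x^3,x^6,x^9,x^{12}$ are listed in \cite{KO}:
$$m,\qquad -\frac{m(m+1)}{10},\qquad -\frac{m^3-m}{210},\qquad -\frac{(19m-6)(m^3-m)}{46200}.$$
At $m=-\frac16$ they are those of $e^{-x^3/6}=e^{t_1^3/6}$, as they should be.

For any $\fg$, the degree of $\sigma_j$ is $(b_j^2-1)(\rho|\rho)/2h=n(h+1)(b_j^2-1)/24$.
So for $q=h+1$, formula (b) restricted to the $t_q$-axis gives $Z_\fg=(1-t^{1,1})^{-n/24}$.
This recovers the genus one invariant $\langle\tau_1(1)\rangle_1=n/24$.

\section{Derivation of the Explicit Formula}

\subsection{A polynomial family of loops}
For $b\in\bC$ consider the following equation for $g\in G_q$, taken without central extension:
\begin{equation} \label{eqn:Gauge}
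g\,(d_{b\rho}+\Lambda_q)\,g^{-1}=d_\rho+\Lambda_q .
\end{equation}
For $b=0$ and $q=h+1$ it is the reduced string equation of \cite{CW}, up to conventions.
We solve it by the dressing method of \cite{DS}, keeping track of $b$.

\begin{prop} \label{prop:Poly}
Equation \eqref{eqn:Gauge} has a unique solution $\gamma(b)\in G_q$.
As functions of $b$, the components $\gamma(b)^{(k)}$ and $(\log(\gamma(b)\cdot1))^{(k)}$
are polynomials of degrees at most $2k$ and $k+1$ respectively.
\end{prop}

\begin{proof}
We first find $U=\sum_{k\geq1}U_k$ with $U_k\in\fs^\perp_{-kq}$, and elements $J_k\in\fs_{-kq}$, such that
$$e^{\ad U}\bigl(d_\rho+\Lambda_q+(b-1)\rho\bigr)=d_\rho+\Lambda_q+\sum_{k\geq0}J_k .$$
In degree $-kq$ this reads $[U_{k+1},\Lambda_q]+B_k=J_k$, where $B_0=(b-1)\rho$.
For $k\geq1$, the term $B_k$ is a linear combination of iterated brackets of $U_1,\dots,U_k$ with one of $\Lambda_q$, $d_\rho$, $(b-1)\rho$.
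The indices add up to $k+1$ in the first case, and to $k$ in the other two.
By \S\ref{sec:Heis}, the equation determines $J_k$ and $U_{k+1}$ as linear functions of $B_k$ that do not involve $b$.
By induction, $B_k$, $J_k$ and $U_{k+1}$ are polynomials in $b$ of degree at most $k+1$.

Since $\fs_0=0$ we have $J_0=0$. Put $H=-\sum_{k\geq1}J_k/kq$.
It commutes with $\fs$, and $[H,d_\rho]=-\sum J_k$. So $\gamma(b)=e^He^U$ solves \eqref{eqn:Gauge}.
The first degree bound follows from $k+1\leq2k$ for $k\geq 1$.
The element $H$ acts on $V$ as multiplication by a linear form in $\bt$, so
$$\log(\gamma(b)\cdot1)=H\cdot1+\log(e^U\cdot1).$$
The $k$-th components of the two terms have degrees at most $k+1$ and $k$ in $b$. This gives the second bound.

Two solutions differ by an element $e^S\in G_q$ commuting with $d_\rho+\Lambda_q$.
Then $[S,d_\rho+\Lambda_q]=0$, because the operator $(e^{\ad S}-1)/\ad S$ is invertible.
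Write $S=S_k+S_{k+1}+\cdots$ with $S_i\in L\fg_{-iq}$ and $k\geq1$. The first two components of the equation are
$$[S_k,\Lambda_q]=0,\qquad kq\,S_k+[S_{k+1},\Lambda_q]=0 .$$
Thus $S_k\in\fs\cap\fs^\perp=0$. By induction $S=0$.
\end{proof}

\subsection{The loops at integer points}
The next step uses the Lax form of the B\"acklund transformations of Noumi and Yamada \cite{NY}.
Products like \eqref{eqn:P} also occur as exponential solutions of the Yang-Baxter equation \cite{FK}.

\begin{prop} \label{prop:Product}
If $b\equiv1\pmod{hq}$, then $\gamma(b)=P_b$.
\end{prop}

\begin{proof}
We have $[Y_i,d_y]=\beta_i(y)Y_i$ and $[Y_i,\bar\beta_i]=2Y_i$.
By \eqref{eqn:Chev}, $[Y_i,\Lambda_q]=-\bar\beta_i$. Hence
$$e^{c\ad Y_i}(d_y+\Lambda_q)=d_{y-c\bar\beta_i}+\Lambda_q+c\,(\beta_i(y)-c)\,Y_i .$$
For $c=\beta_i(y)$ the right-hand side is $d_{r_iy}+\Lambda_q$.
Apply this to $y_0,\dots,y_{L-1}$ in turn. Since $y_L=\rho$, the product $P_b$ solves \eqref{eqn:Gauge}.
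\end{proof}

\subsection{Their action on the vacuum}
Let $m_p\geq0$ be the coefficient of $\delta$ in the root $\beta^{(p)}$ of Lemma \ref{lem:Game}.
Define $\eta_0=1$ and $\eta_p=Y_{i_p}^{m_p}\eta_{p-1}/m_p!$ in $V$.

\begin{prop} \label{prop:Extremal}
The vector $\eta_L$ is a nonzero multiple of $\dot w_L\cdot1$, and it equals $\pm\dot w_L\cdot1$ if $q=h+1$. Moreover,
\begin{equation} \label{eqn:Extremal}
(P_b\cdot1)(\bt)=\prod_{p=1}^Lc_p^{m_p}\cdot\eta_L(\bt+\bt^\circ).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\eta_{p-1}$ is a nonzero multiple of $\dot w_{p-1}\cdot1$.
The root $\beta^{(p)}$ is positive, and its coroot acts on $1$ by $m_p$.
Conjugation by $\dot w_{p-1}$ takes this root to $\beta_{i_p}$. It follows that
\begin{equation} \label{eqn:NoWeight}
\wt(\eta_{p-1})+a\beta_{i_p}\ \text{ is not a weight of $V$ for } a>0,
\end{equation}
and that $\eta_{p-1}$ is a highest weight vector of weight $m_p$ for the $\mathfrak{sl}_2$ generated by $X_{i_p}$ and $Y_{i_p}$.
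Hence $\eta_p$ is a nonzero multiple of $\dot r_{i_p}\eta_{p-1}$.
The multiple is $\pm1$ when $Y_{i_p}=E_{-\beta_{i_p}}$. This proves the first assertion by induction.

Let $\mathcal D_p$ be the span of all monomials in $X_0,\dots,X_n$ applied to $\eta_p$.
It is spanned by $\eta_p$ and weight vectors of lower degree.
We have $\mathcal D_{p-1}\subset\mathcal D_p$, since $X_{i_p}^{m_p}\eta_p$ is a nonzero multiple of $\eta_{p-1}$.
Also $Y_{i_p}\mathcal D_p\subset\mathcal D_p$, since $Y_{i_p}\eta_p=0$ and each $[X_k,Y_{i_p}]$ acts on weight vectors by scalars.
Therefore
$$z_p:=e^{c_pY_{i_p}}\cdots e^{c_1Y_{i_1}}\cdot1\in\mathcal D_p .$$
Let $z\in\mathcal D_{p-1}$ be a weight vector such that $Y_{i_p}^az$ has the weight of $\eta_p$.
Then $\wt(z)=\wt(\eta_{p-1})+(a-m_p)\beta_{i_p}$.
The case $a>m_p$ is excluded by \eqref{eqn:NoWeight}.
The case $a<m_p$ is excluded because $z$ would have higher degree than $\eta_{p-1}$.
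So $a=m_p$ and $z\in\bC\eta_{p-1}$.
By induction, the top degree part of the polynomial $z_L=P_b\cdot1$ is $\prod_pc_p^{m_p}\cdot\eta_L$.

On $V$, equation \eqref{eqn:Gauge} holds for $g=P_b$ up to an additive constant, which comes from the center.
Since $d_{b\rho}+\Lambda_q$ kills $1$, the polynomial $z_L$ is an eigenvector of
$$d_\rho+\Lambda_q=e^{-\Lambda_q/q}\,d_\rho\,e^{\Lambda_q/q}.$$
Hence $e^{\Lambda_q/q}z_L=z_L(\bt-\bt^\circ)$ is homogeneous.
A shift does not change the top degree part, so \eqref{eqn:Extremal} follows.
\end{proof}

The constant term of $P_b\cdot1$ is $1$. So for $b=b_j$ we get $\sigma_j(\bt^\circ)\neq0$ and
\begin{equation} \label{eqn:Node}
\gamma(b_j)\cdot1=P_{b_j}\cdot 1=\frac{\sigma_j(\bt+\bt^\circ)}{\sigma_j(\bt^\circ)} .
\end{equation}
Take the $\ell$-th tensor power and use the identification of \S\ref{sec:BF}.
This shows that $P_{b_j}\vac$ is a multiple of $e^{\xi(\bt^\circ)}|I_j\rangle$. Its vacuum component is $1$, so
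\begin{equation} \label{eqn:Plucker}
\langle I|P_{b_j}\vac=\frac{s_{I_j/I}(\bt^\circ)}{s_{I_j}(\bt^\circ)} .
\end{equation}

Now let $q=h+1$. A root in $\Inv(b_j\rho)$ has the form $\beta=-\alpha+m\delta$ with $\alpha>0$.
Such a root lies in $R_q$ exactly when $m=aq-\hgt\alpha$ with $a\in\bZ$. In that case
$$\beta(\rho)=q(ha-\hgt\alpha),\qquad \beta(b_j\rho)=-q\bigl((1+2hj)\hgt\alpha-ha\bigr).$$
So $\beta\in\Inv(b_j\rho)$ exactly when $1\leq a\leq2j\hgt\alpha$.
By Lemma \ref{lem:Game}, $\prod_p|c_p|^{m_p}=C_j$.
Setting $\bt=0$ in \eqref{eqn:Extremal} gives $\sigma_j(\bt^\circ)=\pm1/C_j$.

\subsection{Interpolation} \label{sec:Interp}
Put $\gamma=\gamma(0)$ and $Z=\gamma\cdot1$. We check the formulas of Theorem \ref{thm:Main} for this $Z$.
We have $1+2hq\kappa=0$ and
$$\omega_{N,j}=\prod_{0\leq i\leq N,\ i\neq j}\frac{\kappa-i}{j-i}.$$
So Lagrange's formula gives $f(0)=\sum_{j=0}^N\omega_{N,j}f(b_j)$ for every polynomial $f$ of degree at most $N$.
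By Proposition \ref{prop:Poly} we may apply it to $\gamma(b)^{(k)}$ with $N=2k$.
With Proposition \ref{prop:Product} this gives (a), and with \eqref{eqn:Node} it gives the first formula in (b).
For the second, apply it to $(\log(\gamma(b)\cdot1))^{(k)}$ with $N=k+1$, and recall that $\sigma_j^\ell$ is proportional to $s_{I_j}$.

The vector $\gamma^{(k)}\vac$ involves only sets $I$ with $|I|=kq$.
So (a) and \eqref{eqn:Plucker} give $\gamma\vac=\sum_IA_I|I\rangle$, and \eqref{eqn:BF} gives $Z^\ell=\sum_IA_Is_I$.
Since $q>h$, we have $\gamma=1+O(\lambda^{-1})$.
Hence a unitriangular change of the basis $\{\gamma v\}_{v\in I_0}$ of $\gamma M[\lambda]$ brings it to the form
$\{v+\sum_{u\notin I_0}a_{uv}u\}_{v\in I_0}$.
Taking the wedge product, we get
$$\gamma\vac=\exp\Bigl(\sum a_{uv}\psi_u\psi_v^*\Bigr)\vac .$$
Comparing the coefficients of hooks gives $a_{uv}=A_{(u|v)}$. This proves (c).

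\section{Verification of the String Equation}

It remains to show that $\gamma(0)\cdot1$ is the one and only $q$-symmetric tau-function satisfying \eqref{eqn:String}.
The argument adapts those of \cite{KW, KS, CW}.

\subsection{Symmetric tau-functions}

\begin{lem} \label{lem:Orbit}
The $q$-symmetric tau-functions are the series $g\cdot1$ with $g\in G_q$.
\end{lem}

\begin{proof}
Since $\Omega$ commutes with $\hat\fg$, the group $G_q$ preserves the set of $q$-symmetric tau-functions. This set contains $1$.
Conversely, let $1+z+\cdots$ belong to it, where $z\in V_{kq}$ with $k\geq1$ and the dots have higher degree.
The component of the Hirota equation in $1\otimes V_{kq}$ is
$$Dz+\sum_{a,i}\bigl(x_a\lambda^i\cdot z\bigr)(0)\ x^a\lambda^{-i}\cdot1=0 .$$
So $Dz\in L\fg_{-kq}\cdot1$.
The operator $D$ is invertible on the finite-dimensional space $V_{kq}$ and preserves the subspace $L\fg_{-kq}\cdot1$.
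Therefore $z=X\cdot1$ for some $X\in L\fg_{-kq}$, and applying $e^{-X}$ removes the term $z$.
Repeating this for $k=1,2,\dots$ produces a product which converges in $G_q$.
\end{proof}

\subsection{The string operator}
We claim that
\begin{equation} \label{eqn:L}
-\cL=hT+\lambda^{-1}\rho \quad\text{on } V.
\end{equation}
From the definition of $\cL$ one finds $[\cL,\Lambda_m]=-m\Lambda_{m-h}$ for all $m$. On the other hand,
$$[hT+\lambda^{-1}\rho,\Lambda_m]=\lambda^{-1}[d_\rho,\Lambda_m]=m\Lambda_{m-h},$$
with no central term because $m\neq h$.
So the difference of the two sides of \eqref{eqn:L} commutes with all $t_m$ and $\pd/\pd t_m$, and is a scalar.
It raises degrees by $h$, so it is zero.

\subsection{End of the proof}
For $g\in G_q$ write
$$g^{-1}(d_\rho+\Lambda_q)\,g=h\lambda\pd_\lambda+\Lambda_q+\Theta,\qquad \Theta\in\prod_{k\geq0}L\fg_{-kq}.$$
Multiply by $\lambda^{-1}$ and use \eqref{eqn:L}. We obtain the operator identity
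$$g^{-1}(\Lambda_{q-h}-\cL)\,g=hT+\Lambda_{q-h}+\lambda^{-1}\Theta .$$
There is no central term, because every term has degree congruent to $-h$ modulo $q$, and $q\nmid h$.
Both $T$ and $\Lambda_{q-h}$ kill $1$, the latter because $q>h$. Hence
$$\Bigl(\frac{\pd}{\pd t_{q-h}}-\cL\Bigr)(g\cdot1)=g\,(\lambda^{-1}\Theta)\cdot1 .$$
The components of $\lambda^{-1}\Theta$ have degree at most $-h$.
So they lie in $\lambda^{-1}\fg[\lambda^{-1}]$, where $X\mapsto X\cdot1$ is injective.
Thus $g\cdot1$ satisfies \eqref{eqn:String} if and only if $\Theta=0$.
By Proposition \ref{prop:Poly} this happens if and only if $g=\gamma(0)$.

Together with Lemma \ref{lem:Orbit}, this shows that $\gamma(0)\cdot1$ is the unique $q$-symmetric tau-function satisfying \eqref{eqn:String}.
For $q=h+1$ it is $Z_\fg$, by Theorem \ref{thm:Witten}.
Its formulas were established in Section 5, so Theorem \ref{thm:Main} is proved. \qed

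\end{document}
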